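# Soft pion dispersion relation at next to leading order in the linear sigma model at any temperature below chiral restoration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the dispersion relation of soft pions in the linear sigma model at next to leading order in the momentum $p$ and the screening mass $m$, using the chiral Ward identities and fluctuating hydrodynamics. The result holds for any coupling and any temperature below the chiral transition. We find that the accepted form of the damping rate, $D_Ap^2+D_mm^2$, is incomplete. Scattering on thermal isospin fluctuations adds a term $\ell pE_p$ of the same order, where $E_p$ is the pion energy. The length $\ell=T\chi_V/(2\pi f^2\chi_A)$ is fixed by the static decay constant and the vector and axial susceptibilities. The known expression for $E_p^2$ in terms of static correlators acquires a factor $1-\ell m$. It follows that the damping rate has a lower bound given by static quantities, and that the standard relation between pseudo-Goldstone damping and Goldstone diffusivity fails by a calculable amount.

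---

The energy and lifetime of a soft pion in hot matter determine how a disturbance of the chiral condensate propagates and relaxes. They control the quark mass dependence of transport coefficients near the chiral limit [1]. They also enter current attempts to understand the yield of low momentum pions in heavy-ion collisions [2]. Since lattice simulations have direct access only to Euclidean correlators, one would like to know how much of the dispersion relation is fixed by static quantities.

At low temperature this problem can be treated in chiral perturbation theory ($\chi$PT). The one-loop effect is a shift of the pion mass [3], and the two-loop dispersion relation is given in Refs. [4,5]. In the linear sigma model, Pisarski and Tytgat found that thermal pions travel more slowly than light [6]. Ayala, Sahu and Napsuciale used vertices constrained by the chiral Ward identities to reach second order in $m_\pi^2/4\pi^2f_\pi^2$, for a heavy sigma and $T\sim m_\pi$ [7]. They found an increased mass and no significant change in the shape of the dispersion curve. These calculations are truncated expansions in $T^2/f_\pi^2$.

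The strongest result available at arbitrary $T<T_c$ is due to Son and Stephanov [8], who built on the hydrodynamics of antiferromagnets [9]. Near the chiral limit they obtain $\omega=E_p-i\Gamma_p/2$, with

$$
E_p^2=\frac{f_s^2}{\chi_5}\,(p^2+m_s^2),\qquad \Gamma_p=D_Ap^2+D_mm_s^2 . \tag{1}
$$

Here $f_s$, $m_s$ and $\chi_5$ are the static decay constant, screening mass and axial susceptibility, and $D_A$, $D_m$ are transport coefficients. Later work identified $D_m$ with the diffusivity of the Goldstone field, using entropy production or locality [1,10,11]. Equation (1) is the basis for lattice determinations of the pion velocity [12], for calculations of $D_A$ and $D_m$ [13], and for the analysis of real-time simulations and renormalization group flows [14,15]. It follows from the linearized hydrodynamic equations.

Here we include the nonlinear terms and obtain the complete pion frequency through second order in $k\equiv\max(p,m_s)$. We make no expansion in the coupling or in $T/f_\pi$. One nonlinear vertex contributes at this order, and the Ward identities fix its strength. It gives the first correction to $E_p$, and it changes $\Gamma_p$ already at the order shown in Eq. (1).

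This vertex is familiar from critical dynamics [16,17]. Its loop was studied for isotropic magnets in the ordered phase, where the longitudinal magnetization is known to relax anomalously [18]. It also enters the flow of frequency-independent kinetic coefficients in Ref. [15]. The mechanism that we describe has a quenched analogue in the damping of antiferromagnetic magnons by static defects [19]. Our contribution is the dependence on $p/m_s$, which to our knowledge has not been obtained before. In the symmetric theory the effect is hidden in the coefficient of $p^2$.

We adopt the hypothesis that underlies Eq. (1): the only slow variables are the conserved densities and the orientation of the condensate. The limit $k\to0$ is taken at fixed $0<T<T_c$, so that the pion frequency is small compared with $T$ and with all microscopic relaxation rates. Neglected terms are estimated by power counting, as usual in an effective theory. Error estimates are understood up to logarithms.

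We write the Lagrangian in terms of $\Phi_\alpha=(\sigma,\boldsymbol\pi)$, $\alpha=0,\dots,3$, as

$$
\mathcal L=\frac12(\partial\Phi)^2-\frac{\lambda^2}{4}(\Phi^2-v^2)^2+c\,\sigma . \tag{2}
$$

The $O(4)$ charge densities are $n_{\alpha\beta}=\Phi_\alpha\dot\Phi_\beta-\Phi_\beta\dot\Phi_\alpha$, with axial and vector components $A_a=n_{0a}$ and $V_a=\frac12\epsilon_{abc}n_{bc}$. The Ward identities follow from

$$
\partial_tA_a+\nabla\!\cdot J_{A,a}=-c\,\pi_a,\qquad
\partial_tV_a+\nabla\!\cdot J_{V,a}=0,\qquad
[\pi_a(\mathbf x),A_b(\mathbf y)]=i\delta_{ab}\,\sigma\,\delta^3(\mathbf x-\mathbf y). \tag{3}
$$

Let $(X,Y)=\int_0^{1/T}d\tau\int d^3x\,e^{-i\mathbf p\cdot\mathbf x}\langle X(\tau,\mathbf x)Y(0)\rangle$ denote a static correlator. The quantities in Eq. (1) are defined, at the actual value of $c$, by

$$
(\pi_a,\pi_b)=\delta_{ab}\frac{\langle\sigma\rangle^2}{f_s^2(p^2+m_s^2)},\qquad (A_a,A_b)=\delta_{ab}\,\chi_5 . \tag{4}
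$$

We denote the limits of $\langle\sigma\rangle$, $f_s$, $\chi_5$ and the isospin susceptibility as $c\to0^+$ by $\Sigma$, $f$, $\chi_A$ and $\chi_V$. These functions of $T$ contain the interactions to all orders. We also set

$$
\boldsymbol\varphi=\frac{\boldsymbol\pi}{\Sigma},\qquad m^2=\frac{c\,\Sigma}{f^2},\qquad u^2=\frac{f^2}{\chi_A},\qquad \ell=\frac{T\chi_V}{2\pi f^2\chi_A}. \tag{5}
$$

At long wavelengths $\Phi=\Sigma s$, where $s=(\sqrt{1-\varphi^2},\boldsymbol\varphi)$ is a unit vector. The charge density splits into a part that rotates $s$ and a part that leaves it fixed,

$$
n_{\alpha\beta}=s_\alpha P_\beta-s_\beta P_\alpha+S_{\alpha\beta},\qquad P_\beta=s_\alpha n_{\alpha\beta},\qquad s_\alpha S_{\alpha\beta}=0 . \tag{6}
$$

To lowest order in gradients and densities, the symmetry allows only the free energy

$$
\mathcal F=\int d^3x\left[\frac{f^2}{2}(\nabla s)^2-f^2m^2s_0+\frac{P^2}{2\chi_A}+\frac{S_{\alpha\beta}S_{\alpha\beta}}{4\chi_V}\right]. \tag{7}
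$$

The chemical potentials are therefore $\mu_{\alpha\beta}=(s_\alpha P_\beta-s_\beta P_\alpha)/\chi_A+S_{\alpha\beta}/\chi_V$. An equilibrium state of the symmetric theory is stationary under $H-\frac12\mu_{\alpha\beta}Q_{\alpha\beta}$, where $Q_{\alpha\beta}$ are the charges. Under $H$ its condensate thus rotates as $\dot s_\beta=s_\alpha\mu_{\alpha\beta}$. The currents follow by gauging the gradient term in Eq. (7). This gives the ideal equations of motion [20,1],

$$
\dot s_\beta=\frac{P_\beta}{\chi_A},\qquad
\dot n_{\alpha\beta}=f^2s_\alpha\left(\nabla^2s_\beta+m^2\delta_{\beta0}\right)-(\alpha\leftrightarrow\beta). \tag{8}
$$

In components, the first of these reads

$$
\dot{\boldsymbol\varphi}=\frac1{\chi_A}\left(\sqrt{1-\varphi^2}\,\mathbf A+\mathbf V\times\boldsymbol\varphi\right). \tag{9}
$$

The last term is the vertex that we need. It was obtained from the exact equilibrium states, so its coefficient is the inverse of the full susceptibility at any coupling.

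We shall need the static correlators through relative order $k$. They follow from one loop in the three-dimensional theory (7), as in Ref. [21]. The quartic terms of $\mathcal F$ are $\frac12f^2[(\boldsymbol\varphi\cdot\nabla\boldsymbol\varphi)^2+\frac14m^2\varphi^4]$. Powers of the cutoff are absorbed into $\Sigma$, $f$, $\chi_A$ and $\chi_V$, and the remaining contractions are

$$
\langle\varphi_a\varphi_b\rangle=\delta_{ab}\Delta,\qquad
\langle\nabla\varphi_a\cdot\nabla\varphi_b\rangle=-\delta_{ab}m^2\Delta,\qquad
\Delta=-\frac{Tm}{4\pi f^2}. \tag{10}
$$

With $(\varphi_a,\varphi_b)=\delta_{ab}\chi_\varphi$, they give

$$
b\equiv\frac{\langle\sigma\rangle}{\Sigma}=1-\frac32\Delta,\qquad
\chi_\varphi^{-1}=f^2\left[(1+\Delta)p^2+\left(1+\frac32\Delta\right)m^2\right]. \tag{11}
$$

At fixed $s$, the density $A_1$ is white noise of variance $T\chi_A(s_0^2+s_1^2)+T\chi_V(s_2^2+s_3^2)$. Averaging over $s$ gives $\chi_5$. Hence Eq. (4) holds up to relative corrections of order $k^2$, with

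$$
m_s^2=m^2\left(1+\frac\Delta2\right),\qquad f_s^2=f^2(1-2\Delta),\qquad \chi_5=\chi_A-2\Delta(\chi_A-\chi_V). \tag{12}
$$

For the real-time propagator we use Mori's identity [22], which is exact. Take $X=(\varphi_a,A_a)$ for one value of $a$, and define $\chi_{ij}=(X_i,X_j)$ and $B_{ij}=(\dot X_i,X_j)$. The identity states that

$$
\int_0^\infty dt\,e^{i\omega t}(X(t),X)=\chi\,[-i\omega\chi-B+K]^{-1}\chi,\qquad
K_{ij}=\int_0^\infty dt\,e^{i\omega t}(R_i(t),R_j). \tag{13}
$$

Here $R_i$ is the part of $\dot X_i$ orthogonal to $X$, and it evolves with $X$ projected out. Thus $K$ contains no one-particle reducible graphs and plays the role of a self-energy. Its diagonal elements have nonnegative real parts for real $\omega$.

Time reversal makes $\chi$ diagonal and gives $K_{A\varphi}=-K_{\varphi A}$. The commutator in Eq. (3) gives $B_{\varphi A}=-B_{A\varphi}=b$. The term $-c\pi_a$ in Eq. (3) is removed by the projection, so $R_A=-i\mathbf p\cdot J'_A$, where $J'_A$ is the projected axial current. In particular $K_{AA}$ carries an explicit factor $p^2$. The pion component of Eq. (13) is $i\chi_\varphi(\omega+iK_{AA}/\chi_5)/\mathcal D$, where

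$$
\mathcal D(\omega,p)=\left(\omega+i\frac{K_{\varphi\varphi}}{\chi_\varphi}\right)\left(\omega+i\frac{K_{AA}}{\chi_5}\right)-\frac{(b-K_{\varphi A})^2}{\chi_\varphi\chi_5}. \tag{14}
$$

To find the frequency through order $k^2$ we need $K_{\varphi\varphi}$, $K_{AA}/p^2$ and $K_{\varphi A}/p$ only at order $k^0$. They are constants in linearized hydrodynamics. In the full theory they can depend on ratios such as $\omega/m$ if the correlations of the $R_i$ decay slowly enough.

We identify the slowly decaying terms by the standard method for long-time tails [23]. Each $R_i$ is the sum of a rapidly decorrelating part, which contributes a constant to $K$, and a series of local products of slow fields. According to Eq. (7), the fluctuations of $\varphi$ on a scale $1/q$ are of order $q^{1/2}$. Those of any conserved density, including energy and momentum, are of order $q^{3/2}$. We therefore assign dimension $1/2$ to $\varphi$, dimension $3/2$ to the densities, and dimension $1$ to $\nabla$ and $m$.

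The symmetry leaves very few products of low dimension $\delta$. The quantity $\dot s$ is an $O(4)$ vector tangent to the sphere. No such vector can be built from $s$ and the energy and momentum densities without a gradient or a factor $m^2$. The only one linear in $n$ and free of these factors is $P$. Likewise, the only current with one gradient and no density is the one in Eq. (8). After the terms linear in $X$ are projected out, we have

$$
\begin{aligned}
\mathbf R_\varphi&=\frac1{\chi_A}\mathbf V\times\boldsymbol\varphi-\frac{\varphi^2}{2\chi_A}\mathbf A+\dots,\\
\mathbf J'_A&=f^2\left[\tfrac12\varphi^2\nabla\boldsymbol\varphi-\boldsymbol\varphi\,(\boldsymbol\varphi\cdot\nabla\boldsymbol\varphi)\right]+\dots .
\end{aligned} \tag{15}
$$

The product $\mathbf V\times\boldsymbol\varphi$ has $\delta=2$. The other displayed products contain three pion modes and have $\delta=5/2$. All omitted products have $\delta\ge3$. These include every coupling to sound and shear modes and the nonlinear parts of the dissipative terms.

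The spatially integrated correlator of a product of dimension $\delta$ scales as $q^{2\delta-3}$, where $q$ is the typical loop momentum. Interaction vertices add a factor of order $Tq/f^2$ or $\ell q$ for each extra loop, which amounts to raising $\delta$ by $1/2$. At time $t$, the oscillation of the propagators normally selects $q\sim1/t$. If the oscillating phases cancel, only damping limits the loop momentum and $q$ can reach $t^{-1/2}$. The correlator is therefore at most of order $t^{3/2-\delta}$, which is $O(t^{-3/2})$ for all $\delta\geq3$.

For $\delta=5/2$ this bound is not sufficient, and we use the form of the propagator. For $m=0$ and without damping,

$$
\langle\varphi_a(t,\mathbf x)\varphi_b(0)\rangle
=\delta_{ab}\frac{T}{f^2}\int\frac{d^3q}{(2\pi)^3}\,e^{i\mathbf q\cdot\mathbf x}\,\frac{\cos uqt}{q^2}
=\delta_{ab}\frac{T\,\theta(r-ut)}{4\pi f^2r}. \tag{16}
$$

Damping smooths the step over a width $w\sim t^{1/2}$. The three-pion correlators contain three such propagators and two derivatives, since $\mathbf A\simeq\chi_A\dot{\boldsymbol\varphi}$. On the shell $r\simeq ut$, whose volume is of order $t^2w$, each propagator is of order $1/t$ and each derivative is of order $1/w$. The shell contributes

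$$
t^2w\cdot t^{-3}w^{-2}\sim t^{-3/2}, \tag{17}
$$

and its exterior contributes $t^{-2}$. A mass matters only for $t\gtrsim1/m$, where it spreads the wave front further.

The two-loop corrections to the correlator of $\mathbf V\times\boldsymbol\varphi$, and its cross correlators with the three-pion terms, also count as $\delta=5/2$. The symmetry $\boldsymbol\pi\to-\boldsymbol\pi$ requires an odd number of pions in every intermediate state. States with three pions obey Eq. (17). States with one pion and some isospin densities have a single oscillating phase, which cannot cancel, and give $t^{-2}$.

A correlation that decays as $t^{-3/2}$ has a convergent time integral. It is sensitive to $\omega$, $p$ and $m$ through times $t\gtrsim1/k$, and so contributes a constant plus $O(k^{1/2})$. For $K_{\varphi A}/p$, rotational invariance forbids the constant. We conclude that

$$
\frac{K_{AA}}{\chi_5}=p^2\left[D_5+O(k^{1/2})\right],\qquad K_{\varphi A}=O(k^{3/2}),\qquad
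f^2K_{\varphi\varphi}=D_m+L(\omega)+O(k^{1/2}). \tag{18}
$$

The constants $D_5$ and $D_m$ depend on $T$ but not on $\omega$, $p$ or $m$. The function $L$ is the one-loop contribution of $\mathbf V\times\boldsymbol\varphi$.

At leading order $K$ can be dropped from Eq. (14), and $\omega^2=u^2(p^2+m^2)$. If we keep the constants in Eq. (18) but omit $L$, we recover Eq. (1) with $D_A=D_5+D_m$. However, a product with $\delta=2$ has a correlator of order $1/t$, so $L$ is of the same order as these constants.

To evaluate $L$, we first show that the isospin density can be treated as static in this loop. The slowest part of its current is $-f^2\boldsymbol\varphi\times\nabla\boldsymbol\varphi$, which has $\delta=2$ and a correlator bounded by $t^{-1/2}$. Integrating the conservation law over time gives

$$
\frac{\langle|V_{\mathbf q}(t)-V_{\mathbf q}(0)|^2\rangle}{\langle|V_{\mathbf q}|^2\rangle}=O(q^2t^{3/2}). \tag{19}
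$$

This allows for the anomalous relaxation rate $q^{3/2}$ of Ref. [18]. The loop has one oscillating phase, so $q\sim1/t$, and Eq. (19) is a relative correction of order $t^{-1/2}$. It produces one more $t^{-3/2}$ term of the kind already included in Eq. (18). The damping of the internal pion is a smaller effect.

We may therefore use

$$
\begin{aligned}
\langle V_a(t,\mathbf x)V_b(0)\rangle&=\delta_{ab}\,T\chi_V\,\delta^3(\mathbf x),\\
\langle\varphi_a(t,\mathbf 0)\varphi_b(0)\rangle&=\delta_{ab}\frac{T}{f^2}\int\frac{d^3q}{(2\pi)^3}\frac{\cos\omega_qt}{q^2+m^2},
\end{aligned} \tag{20}
$$

with $\omega_q^2=u^2(q^2+m^2)$. For these soft modes $(R(t),R)$ is the ordinary correlator divided by $T$. The isospin factor is $\epsilon_{acd}\epsilon_{bcd}=2\delta_{ab}$, and the delta function removes the dependence on $p$. The time integral gives

$$
L(\omega)=\frac{2T\chi_V}{\chi_A^2}\int\frac{d^3q}{(2\pi)^3}\,\frac1{q^2+m^2}\,\frac{i\omega}{(\omega+i0)^2-\omega_q^2}. \tag{21}
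$$

This integral converges and needs no subtraction. Define

$$
\kappa=\sqrt{m^2-(\omega+i0)^2/u^2},\qquad \mathrm{Re}\,\kappa\ge0, \tag{22}
$$

so that $\kappa=-i\sqrt{\omega^2/u^2-m^2}$ for $\omega>um$. Using

$$
\int\frac{d^3q}{(2\pi)^3}\frac1{(q^2+m^2)(q^2+\kappa^2)}=\frac1{4\pi(m+\kappa)} \tag{23}
$$

and $u^2\chi_A=f^2$, we find

$$
L(\omega)=-\frac{i\ell\omega}{m+\kappa}=i\ell u^2\,\frac{\kappa-m}{\omega}. \tag{24}
$$

Thus $L$ is a function of $\omega/m$ that survives as $k\to0$.

Substituting Eqs. (18) and (24) in Eq. (14), and using $b^2/\chi_\varphi=f_s^2(p^2+m_s^2)$, we obtain

$$
\mathcal D=\omega^2+i\omega\,(D_Ap^2+D_mm^2)-\frac{f_s^2}{\chi_5}(p^2+m_s^2)\,[1+\ell(\kappa-m)]+O(k^{7/2}). \tag{25}
$$

Since the propagator has a cut, we define $E_p$ and $\Gamma_p$ as the position and full width of its peak for real $\omega$. Across the peak $\omega=\omega_p+O(k^2)$, so that $\kappa^2=-p^2+O(k^3)$. It follows that $\kappa=-ip+O(k^{3/2})$, uniformly down to $p=0$. Then $\mathcal D=\omega^2-E_p^2+iE_p\Gamma_p+O(k^{7/2})$, and the peak is Lorentzian to this accuracy.

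The complete dispersion relation at next to leading order is therefore $\omega=E_p-i\Gamma_p/2+O(k^{5/2})$, with

$$
\boxed{\;
\begin{aligned}
E_p^2&=\frac{f_s^2}{\chi_5}\,(1-\ell m_s)\,(p^2+m_s^2),\\
\Gamma_p&=D_Ap^2+D_mm_s^2+\ell\,p\,E_p,\qquad\quad \ell=\frac{T\chi_V}{2\pi f^2\chi_A}.
\end{aligned}\;} \tag{26}
$$

The two new terms involve no new transport coefficient.

We can check both terms by a calculation that does not use Mori's identity. Let $\Pi$ project orthogonally to $s$, and let $e_0$ be the unit vector in the $\sigma$ direction. Inserting Eq. (6) in Eq. (8) gives

$$
\chi_A\Pi\ddot s+S\dot s=f^2\,\Pi\,(\nabla^2s+m^2e_0),\qquad \Pi\dot S\Pi=0 . \tag{27}
$$

By the second equation, $S$ is only parallel transported. Up to terms of order $S\varphi^2$ we have $S_{ab}=\epsilon_{abc}W_c(\mathbf x)$, where $\mathbf W$ is static white noise of variance $T\chi_V$. The first equation becomes

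$$
\chi_A\ddot{\boldsymbol\varphi}-f^2(\nabla^2-m^2)\boldsymbol\varphi=\mathbf W\times\dot{\boldsymbol\varphi}+O(\varphi^3). \tag{28}
$$

The cubic terms are those of the nonlinear sigma model with limiting speed $u$. Their tadpoles reproduce $\chi_\varphi^{-1}$ of Eq. (11), with $p^2$ replaced by $p^2-\omega^2/u^2$. At second order, the random field adds to the inverse propagator

$$
-2T\chi_V\,\omega^2\int\frac{d^3q}{(2\pi)^3}\frac1{f^2(q^2+\kappa^2)}\;\to\;\chi_A\,\ell\,\kappa\,\omega^2, \tag{29}
$$

where the linear divergence has been absorbed in $\chi_A$. Without the dissipative constants, the dispersion relation is then

$$
\omega^2=u^2(p^2+m_s^2)(1+\ell\kappa). \tag{30}
$$

This agrees with Eq. (25) only if $f_s^2/\chi_5=u^2(1+\ell m)$. The purely static results (12) give exactly that,

$$
\frac{f_s^2}{\chi_5}=u^2\left(1-2\Delta\,\frac{\chi_V}{\chi_A}\right)=u^2(1+\ell m). \tag{31}
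$$

Equation (28) also shows that the new damping term describes elastic $s$-wave scattering on isospin fluctuations. This gives a test against current algebra. Suppose that the isospin is carried by a dilute gas of static nucleons of density $\rho$. The Weinberg–Tomozawa amplitude [24] is $i\epsilon_{bac}\tau_c\,E_p/(8\pi f^2)$, so the isospin averaged cross section is $E_p^2/(8\pi f^4)$. Multiplying by $\rho$ and by the velocity $p/E_p$ gives the rate $\rho\,pE_p/(8\pi f^4)$. For this gas $T\chi_V=\rho/4$ and $\chi_A=f^2$, and the rate equals $\ell pE_p$.

A further check comes from the pion energy at rest. Equations (12), (26) and (31) give

$$
E_0^2=\frac{c\,\langle\sigma\rangle}{\chi_5}\,(1-\ell m)=u^2m^2\left(1-\frac{Tm}{8\pi f^2}\right). \tag{32}
$$

For $m_\pi\ll T$, the one-loop result of Refs. [3,7] is

$$
E_0^2=m_\pi^2\left[1+\frac{T^2}{24f_\pi^2}-\frac{Tm_\pi}{8\pi f_\pi^2}+\dots\right]. \tag{33}
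$$

The $T^2$ term belongs to $u^2m^2$, and the next term agrees with Eq. (32). When written in terms of the thermal $f$ and $m$, that term therefore keeps its form at every $T<T_c$.

We now turn to the consequences of Eq. (26). The real part keeps its relativistic shape, but $f_s/\sqrt{\chi_5}$, evaluated at nonzero quark mass, exceeds the pion velocity by the fraction $\ell m_s/2$. This correction is proportional to the square root of the quark mass. It can be removed using only the isospin susceptibility and the static quantities already measured.

The damping rate does change shape. For $m^{3/2}\ll p\ll m$, in microscopic units, it grows linearly with momentum,

$$
\Gamma_p-\Gamma_0\simeq\ell u\,m\,p . \tag{34}
$$

No choice of the constants in Eq. (1) reproduces this behavior, and the relative discrepancy at fixed $p/m$ does not vanish in the chiral limit.

The identification of $D_m$ with the Goldstone diffusivity is also modified. From Eqs. (18) and (24),

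$$
\mathrm{Re}\,f^2K_{\varphi\varphi}=D_m+\ell u\,\sqrt{1-\frac{u^2m^2}{\omega^2}}\;\theta(|\omega|-um). \tag{35}
$$

The diffusivity $D_\varphi$ of the symmetric theory is defined by the Kubo formula, in which $m\to0$ is taken before $\omega\to0$. It equals $D_m+\ell u$. A pion at rest instead probes the threshold $\omega=um$. Hence

$$
\lim_{m\to0}\frac{\Gamma_0}{m^2}=D_\varphi-\frac{T\chi_V}{2\pi f\chi_A^{3/2}} . \tag{36}
$$

The relation $\Gamma_0=D_\varphi m^2$ [1,10,11] holds for the coefficients of the local equations, but the physical quantities violate it by a finite amount. Unlike the departure found at a critical point in Ref. [25], this one is present throughout the broken phase. For $O(N)$ symmetry the isospin factor $2$ becomes $N-2$, so the violation is absent in an Abelian superfluid.

Positivity gives a lower bound on the damping. Equation (35) is nonnegative for $|\omega|<um$, which implies $D_m\ge0$. Similarly $\mathrm{Re}\,K_{AA}\geq0$ implies $D_5\ge0$, and so $D_A\ge0$. To the order considered,

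$$
\frac{\Gamma_p}{E_p}\;\ge\;\frac{T\chi_V}{2\pi f^2\chi_A}\,p . \tag{37}
$$

As $T\to T_c$ the two susceptibilities become equal, and the bound tends to $Tp/(2\pi f^2)$ within the shrinking range $k\ll f^2/T$. In the chiral limit $\Gamma_p/p^2$ must then diverge at least as fast as $1/f$. This is the power expected from dynamic scaling [8,14], and Eq. (37) bounds its amplitude.

The length $\ell$ can be given explicitly at weak coupling for $m_\sigma\ll T$, outside the critical region. There $f^2=\Sigma^2=v^2-T^2/2$. Each generator rotates one pair of nearly massless fields, which contributes $T^2/3$ to its susceptibility, and the condensate adds $f^2$ for the axial generators. Thus $\chi_V=T^2/3$, $\chi_A=f^2+T^2/3$ and

$$
\ell=\frac{T^3}{2\pi f^2\,(3f^2+T^2)} . \tag{38}
$$

At low temperature and any coupling, $\chi_V\simeq T^2/3$ and $\chi_A\simeq f^2\simeq f_\pi^2$, so that $\ell\simeq T^3/(6\pi f_\pi^4)$.

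In conclusion, we have obtained the soft pion dispersion relation through second order in momentum and mass at any temperature below chiral restoration. It differs from the result of linearized hydrodynamics by two nonanalytic terms, both fixed by one static length. The derivation uses only the symmetry and the list of slow variables, so it applies equally to two-flavor QCD at zero density near the chiral limit.

The result does not cover pion frequencies above the microscopic collision rates, where the low-temperature expansions of Refs. [4,5] remain the appropriate tool. Its accuracy at the physical pion mass has yet to be determined, and $D_A$ and $D_m$ must still be computed microscopically. Equation (34) could be tested without adjustable parameters in simulations like those of Ref. [14], carried out below $T_c$ with a small symmetry breaking field. The pion contributions to the viscosities and to the isospin conductivity [1] were computed with the rate in Eq. (1), and should be reevaluated with the elastic scattering included.
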